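\documentclass[11pt,leqno]{amsart}

\usepackage{amsmath,amsfonts,amssymb,mathtools}
\usepackage[mathcal]{eucal}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\hdim}{hdim}
\DeclareMathOperator{\hspec}{hspec}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\m}{\mathfrak{m}}

\title[Prescribed normal Hausdorff spectra]{Pro-$p$ groups with prescribed normal Hausdorff spectra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $p$ be any prime. We show that a set $X \subseteq [0,1]$ is the normal Hausdorff spectrum of a finitely generated pro-$p$ group if and only if it contains $0$ and $1$ and is analytic in the sense of descriptive set theory. For each such $X$ we construct a $2$-generated pro-$p$ group that has normal Hausdorff spectrum $X$ with respect to all five standard filtration series at once: the lower $p$-series, the dimension subgroup series, the $p$-power series, the iterated $p$-power series and the Frattini series. In particular, these spectra can be countably infinite, which answers a question of Klopsch and Thillaisundaram, and they need not be Borel sets.
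\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be an infinite countably based profinite group. A \emph{filtration series} $\mathcal{S} \colon G = S_0 \ge S_1 \ge \ldots$ consists of open normal subgroups with trivial intersection. It determines a metric on $G$, and hence a Hausdorff dimension function. By a theorem of Barnea and Shalev~\cite{BaSh97}, the dimension of a closed subgroup $H$ is
\[
\hdim_G^{\mathcal{S}}(H) = \varliminf_{i\to\infty} \frac{\log \lvert HS_i : S_i \rvert}{\log \lvert G : S_i \rvert}.
\]
This paper is about the possible shapes of the \emph{normal Hausdorff spectrum}
\[
\hspec_{\trianglelefteq}^{\mathcal{S}}(G) = \{ \hdim_G^{\mathcal{S}}(N) \mid N \trianglelefteq_\mathrm{c} G \}.
\]
The case of main interest is that of a finitely generated pro-$p$ group with one of its five standard filtration series $\mathcal{L}$, $\mathcal{D}$, $\mathcal{P}$, $\mathcal{P}^*$, $\mathcal{F}$, whose definitions are given in Section~\ref{sec:prelim}.

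Shalev~\cite[\S 4.7]{Sh00} asked whether the normal spectrum of such a group can be infinite. Klopsch and Thillaisundaram~\cite{KlTh19} gave the first examples; their spectra are finite unions of intervals and points. They went on to ask, in~\cite[Problem~1.2]{KlTh19}, whether the normal spectrum with respect to a standard series can (a) be countably infinite, (b) be equal to $[0,1]$, or (c) have $1$ as a non-isolated point. Parts (b) and (c) were settled by de las Heras and Klopsch~\cite{HeKl22}, who found for each odd $p$ a $2$-generated pro-$p$ group with normal spectrum $[0,1]$ for all five series. De las Heras and Thillaisundaram~\cite{HeTh21} did the same for $p=2$. To our knowledge, part (a) has remained open. A related result of de las Heras, Klopsch and Thillaisundaram~\cite{HeKlTh25} realises every finite set $\{0,1\} \subseteq X \subseteq [0,1]$ as the spectrum of \emph{all} closed subgroups, by means of a filtration series made for the purpose. Here we keep the standard series, and we determine exactly which sets are normal spectra.

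The groups that we use are built from rooted trees. Let $p$ be any prime, and put
\[
R = \F_p[\![s,t]\!], \qquad \xi = 1+t, \qquad \sigma = 1+s.
\]
The construction has two parameters. The first is a map $\tau \colon \N \to \N_0$ with $\tau(v) < v$ for all $v$. We view it as a tree with vertex set $\N_0$ and root $0$, in which $\tau(v)$ is the parent of $v$. The second is a sequence $1 = q_0, q_1, q_2, \ldots$ of powers of $p$ with $q_v \ge p^2 q_{v-1}$. For $v \in \N$ we have
\[
R = \bigoplus\nolimits_{j=0}^{q_v-1} \xi^j \, \F_p[\![s,t^{q_v}]\!],
\]
and we let $h_v \colon R \to R$ be the projection onto the summand with $j = q_v/p$. On the elementary abelian pro-$p$ group
\[
M = \prod\nolimits_{v \in \N_0} R e_v,
\]
whose elements we write as $m = (m_v)_v$, we define operators $u$, $\dot x$, $\dot y$ by
\[
(mu)_0 = m_0, \quad (mu)_v = m_v + m_{\tau(v)} h_v \quad (v \in \N), \qquad m \dot x = \xi m, \qquad m \dot y = \sigma (mu).
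\]
As we check in Section~\ref{sec:module}, $\dot x$ and $\dot y$ generate a pro-$p$ group $Q$ of automorphisms of $M$. The group associated to the two parameters is
\begin{equation} \label{equ:def-G}
G = \langle x, y \rangle \le Q \ltimes M, \qquad \text{where } x = (\dot x, e_0) \text{ and } y = (\dot y, 0).
\end{equation}

Recall that a set of real numbers is \emph{analytic} if it is a continuous image of a Polish space. Every Borel set is analytic, but not conversely; see~\cite[\S 14]{Ke95}.

\begin{theorem} \label{thm:main}
Let $p$ be a prime. For $X \subseteq [0,1]$ the following are equivalent.
\begin{enumerate}
\item[(i)] $X$ is analytic and contains $0$ and $1$.
\item[(ii)] $X = \hspec_{\trianglelefteq}^{\mathcal{S}}(G)$ for some infinite countably based profinite group $G$ and some filtration series $\mathcal{S}$ of $G$.
\item[(iii)] There is a $2$-generated pro-$p$ group $G$ with
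\[
\hspec_{\trianglelefteq}^{\mathcal{L}}(G) = \hspec_{\trianglelefteq}^{\mathcal{D}}(G) = \hspec_{\trianglelefteq}^{\mathcal{P}}(G) = \hspec_{\trianglelefteq}^{\mathcal{P}^*}(G) = \hspec_{\trianglelefteq}^{\mathcal{F}}(G) = X.
\]
\end{enumerate}
The group in \textup{(iii)} can be taken of the form~\eqref{equ:def-G}, and such that each closed normal subgroup has the same Hausdorff dimension with respect to all five series.
\end{theorem}

The existence results of~\cite{HeKl22,HeTh21} correspond to $X = [0,1]$. Taking $X = \{0\} \cup \{1/n \mid n \in \N\}$ or $X = \mathbb{Q} \cap [0,1]$ resolves Problem~1.2(a) of~\cite{KlTh19}. Further admissible choices are the Cantor set, the set $[0,1] \smallsetminus \{1/2\}$ and suitable non-Borel sets.

As in~\cite{HeKl22}, almost all of $G$ is taken up by an elementary abelian normal subgroup; in our case it is isomorphic to $M$. The new feature is its submodule structure. If the $q_v$ grow quickly, the coordinates of $M$ become visible in the standard finite quotients one at a time, and all but the most recent ones carry nearly equal weight. Moreover, a submodule that is large in one coordinate is large in every descendant of that coordinate. Hausdorff dimensions of normal subgroups thus turn into densities of subtrees, and these can be prescribed. The device of storing infinitely many generators at sparse positions of a single one goes back to the embedding theorems of Neumann and Neumann~\cite{NeNe59} and, for profinite groups, of Lubotzky and Wilson~\cite{LuWi84}. Brieussel and Zheng~\cite{BrZh21} use widely separated scales in a similar spirit to prescribe asymptotic invariants of discrete groups.

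\smallskip

\noindent \textit{Notation.} The prime $p$ is arbitrary, and $\dim$ means $\dim_{\F_p}$. Subgroups, submodules and ideals are closed, homomorphisms are continuous, and generation is topological. For a pro-$p$ group $Q$, a \emph{$Q$-module} is a profinite right $\F_p[\![Q]\!]$-module $A$. We multiply in $Q \ltimes A$ by the rule $(g,a)(h,b) = (gh, ah+b)$, and we identify $Q$ and $A$ with subgroups. We write $\m = (s,t)$ for the maximal ideal of $R$, with $\m^j = R$ for $j \le 0$.

Section~\ref{sec:prelim} collects general facts about the standard series and constructs the trees. Section~\ref{sec:module} deals with the module $M$, and Section~\ref{sec:spectra} with the group $G$.

\section{Preliminaries} \label{sec:prelim}

The five standard series of a pro-$p$ group $G$ start with $P_1(G) = D_1(G) = \pi_0^*(G) = \Phi_0(G) = G$ and are given by
\begin{align*}
\mathcal{L} &\colon P_i(G) = P_{i-1}(G)^p \, [P_{i-1}(G),G], \\
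\mathcal{D} &\colon D_i(G) = D_{\lceil i/p \rceil}(G)^p \prod\nolimits_{1 \le j < i} [D_j(G), D_{i-j}(G)], \\
\mathcal{P} &\colon G^{p^i} = \langle g^{p^i} \mid g \in G \rangle, \\
\mathcal{P}^* &\colon \pi_i^*(G) = \pi_{i-1}^*(G)^p, \\
\mathcal{F} &\colon \Phi_i(G) = \Phi_{i-1}(G)^p \, [\Phi_{i-1}(G), \Phi_{i-1}(G)].
\end{align*}
To treat them together we define, for $i \in \N_0$, a subgroup $S_i(G)$ and an integer $n_i$ as follows:
\[
\begin{array}{c|ccccc}
\mathcal{S} & \mathcal{L} & \mathcal{D} & \mathcal{P} & \mathcal{P}^* & \mathcal{F} \\ \hline
S_i(G) & P_{i+1}(G) & D_{i+1}(G) & G^{p^i} & \pi_i^*(G) & \Phi_i(G) \\
n_i & i & i & p^i-1 & p^i-1 & (p^i-1)/(p-1)
\end{array}
\]
In each case $i \le n_i \le p^i$ and $G^{p^i} \le S_i(G)$, and every homomorphism $\varphi$ of pro-$p$ groups satisfies $S_i(G)\varphi = S_i(G\varphi)$. For a $Q$-module $A$ we put
\[
A_{(i)} = A \cap S_i(Q \ltimes A) \qquad \text{and} \qquad \lambda_i(A) = \dim A/A_{(i)}.
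\]
The dependence on $\mathcal{S}$ is suppressed. Unless stated otherwise, each assertion about $S_i$, $n_i$, $A_{(i)}$ or $\lambda_i$ is made for all five series.

\begin{lemma} \label{lem:verbal}
Let $Q$ be a pro-$p$ group and $A$ a $Q$-module.
\begin{enumerate}
\item We have $S_i(Q \ltimes A) = S_i(Q) \ltimes A_{(i)}$, and $A_{(i)}$ is a submodule that depends only on the image of $Q$ in $\mathrm{Aut}(A)$. A module homomorphism $A \to B$ maps $A_{(i)}$ into $B_{(i)}$, and onto $B_{(i)}$ if it is surjective. Hence $\lambda_i$ is additive on finite direct sums, and every submodule $B \le A$ satisfies
\[
\lambda_i(A/B) \le \lambda_i(A) \le \lambda_i(B) + \lambda_i(A/B).
\]
\item If $A$ is an elementary abelian normal subgroup of $Q$, with the conjugation action, then $A_{(i)} \le S_i(Q)$.
\item For $\mathcal{S} \in \{\mathcal{L}, \mathcal{D}\}$ we have $A_{(i)} = AI^i$, where $I$ is the augmentation ideal of $\F_p[\![Q]\!]$.
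\item For $\mathcal{S} \in \{\mathcal{P}, \mathcal{P}^*, \mathcal{F}\}$ and $c \le i$ we have $\lambda_i(A) \ge \lambda_{i-c}(A')$, where $A'$ denotes $A$ regarded as an $S_c(Q)$-module.
\item For every $g \in Q$ we have $A(g-1)^{n_i} \subseteq A_{(i)}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The first equation holds because $Q$ is a retract of $Q \ltimes A$. For the rest, apply the identity $S_i(G)\varphi = S_i(G\varphi)$ to the induced maps between semidirect products.

(2) Apply the same identity to the homomorphism $Q \ltimes A \to Q$, $(g,a) \mapsto ga$.

(3) For $g \in Q$, $a \in A$ and $j \in \N_0$ we have
\begin{equation} \label{equ:power}
(g,a)^{p^j} = \big( g^{p^j}, \, a(g-1)^{p^j-1} \big).
\end{equation}
Using this and $D_j(Q) \subseteq 1 + I^j$, we see that the normal subgroups $H_j = D_j(Q) \ltimes AI^{j-1}$ satisfy $[H_j,H_l] \le H_{j+l}$ and $H_j^{\,p} \le H_{pj}$. Hence
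\[
AI^{j-1} \le P_j(Q \ltimes A) \le D_j(Q \ltimes A) \le H_j.
\]

(4) For these three series, $S_i(Q \ltimes A) \le S_{i-c}(S_c(Q \ltimes A)) \le S_{i-c}(S_c(Q) \ltimes A)$.

(5) For $\mathcal{L}$ and $\mathcal{D}$ use (3), and for $\mathcal{P}$ and $\mathcal{P}^*$ use~\eqref{equ:power}. For $\mathcal{F}$ use induction and the identity $[a(g-1)^{n_i}, g^{p^i}] = a(g-1)^{n_i+p^i} = a(g-1)^{n_{i+1}}$.
\end{proof}

Let $\Gamma = \langle \xi, \sigma \rangle \le R^\times$. Then $\Gamma \cong \Z_p^{\,2}$ and $R = \F_p[\![\Gamma]\!]$. We regard $R$ as a $\Gamma$-module and put $\ell_i = \lambda_i(R)$.

\begin{lemma} \label{lem:R}
Let $i \in \N$.
\begin{enumerate}
\item We have $n_i^{\,2}/p^2 \le \ell_i \le n_i^{\,2}$.
\item For $\mathcal{S} \in \{\mathcal{L},\mathcal{D}\}$ we have $\ell_i = i(i+1)/2$. For the other three series, $\ell_i/p^{2i}$ converges to a positive limit as $i \to \infty$.
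\item If $f \in R \smallsetminus \m^b$, then $\dim R/(R_{(i)} + fR) \le b \, n_i$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:verbal}(5), the ideal $R_{(i)}$ contains $s^{n_i}$ and $t^{n_i}$, so $\ell_i \le n_i^{\,2}$. For $\mathcal{L}$ and $\mathcal{D}$ we have $R_{(i)} = \m^i$, which gives (1) and (2). For the other series, $S_1(\Gamma) = \Gamma^p \cong \Gamma$, and $R$ is free of rank $p^2$ over $\F_p[\![\Gamma^p]\!]$. Thus Lemma~\ref{lem:verbal}(4) gives $\ell_i \ge p^2 \ell_{i-1}$. Also $\ell_1 \ge 1$, since $S_1 \le \Phi_1 = P_2$. Hence $\ell_i/p^{2i}$ is non-decreasing and lies in $[p^{-2},1]$. This gives (1) and (2) in the remaining cases.

For (3), order the monomials by degree and then lexicographically, and let $s^\alpha t^\beta$ be the least monomial occurring in $f$; then $\alpha + \beta < b$. Modulo $fR$, every monomial divisible by $s^\alpha t^\beta$ is a combination of larger monomials. So $R/(f, s^{n_i}, t^{n_i})$ is spanned by the $s^j t^l$ with $j,l < n_i$ for which $j < \alpha$ or $l < \beta$. There are at most $(\alpha+\beta) n_i$ of these.
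\end{proof}

We turn to analytic sets, beginning with the easy direction of Theorem~\ref{thm:main}.

\begin{proposition} \label{pro:analytic}
Let $\mathcal{S} \colon G = S_0 \ge S_1 \ge \ldots$ be any filtration series of an infinite countably based profinite group $G$. Then $\hspec_{\trianglelefteq}^{\mathcal{S}}(G)$ is analytic and contains $0$ and $1$.
\end{proposition}

\begin{proof}
The set of closed normal subgroups of $G$ is the inverse limit of the finite sets of normal subgroups of the groups $G/S_i$. It is therefore a compact metrisable space. On this space $\hdim_G^{\mathcal{S}}$ is the lower limit of a sequence of locally constant functions, and thus a Borel function. The image of a Polish space under a Borel function is analytic~\cite[\S 14.A]{Ke95}. The subgroups $1$ and $G$ have dimensions $0$ and $1$.
\end{proof}

The next lemma is a variant of the classical description of analytic sets as sets of values of semicontinuous functions. We include a proof of the form that we need.

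\begin{lemma} \label{lem:labels}
Let $Y \subseteq [0,1]$ be analytic with $1 \in Y$. There is a function $\beta$ from the set of finite binary words to $[0,1]$ such that $\beta(w') \le \beta(w)$ whenever $w$ is a prefix of $w'$, and
\[
Y = \big\{ \lim\nolimits_{j \to \infty} \beta(\omega_1 \cdots \omega_j) \mid \omega \in \{0,1\}^{\N} \big\}.
\]
\end{lemma}

\begin{proof}
Write $Y = f(B)$, where $f$ is continuous and $B$ is a complete separable metric space of diameter at most $1$. For every finite sequence $\rho$ in $\N_0$ we construct a non-empty closed set $B_\rho \subseteq B$, of diameter at most $2^{-\lvert \rho \rvert}$, on which $f$ attains a maximum $\mu(\rho)$. We do this in such a way that $B_\varnothing = B$ and $B_\rho = \bigcup_{j \in \N_0} B_{\rho j}$, with repetitions allowed.

Given $B_\rho$, write it as a countable union of non-empty closed sets $C$ of diameter at most $2^{-\lvert \rho \rvert - 1}$. For each $C$ choose a countable set $J \subseteq f(C)$ such that every element of $f(C)$ is bounded above by an element of $J$. The sets $\{ z \in C \mid f(z) \le \eta \}$, for all $C$ and all $\eta \in J$, serve as the $B_{\rho j}$.

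Along an infinite sequence in $\N_0$ the sets $B_\rho$ shrink to a point $z$, and $\mu(\rho)$ decreases to $f(z)$. Every $z \in B$ arises in this way. Now put
\[
\beta(0^{j_1} 1 \, 0^{j_2} 1 \cdots 0^{j_r} 1 \, 0^{j}) = \mu(j_1, \ldots, j_r) \qquad \text{for } r, j, j_1, \ldots, j_r \in \N_0.
\]
The sequences $\omega$ with infinitely many ones yield exactly the limits $f(z)$, $z \in B$. The others yield numbers $\mu(\rho)$, which also lie in $Y$.
\end{proof}

Consider a tree $\tau \colon \N \to \N_0$ as in the introduction, and let $d(v)$ be the distance of $v$ from the root. A \emph{subtree} is a possibly empty set $T \subseteq \N_0$ that contains the parent of each of its non-zero elements. We put
\[
\delta^-(T) = \varlimsup_{v \in T, \, v \to \infty} \frac{d(v)}{v} \qquad \text{and} \qquad \delta^+(T) = \varlimsup_{k \to \infty} \frac{\lvert \tau^{-1}(T) \cap [1,k] \rvert}{k},
\]
with $\delta^-(T) = 0$ for finite $T$. For $v \in T$, the path from the root to $v$ has $d(v)$ vertices in $\tau^{-1}(T) \cap [1,v]$. Hence $\delta^-(T) \le \delta^+(T)$.

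\begin{proposition} \label{pro:tree}
Let $Y \subseteq [0,1]$ be analytic with $0, 1 \in Y$. There is a tree $\tau$ such that $\delta^-(T) = \delta^+(T)$ for every subtree $T$, and such that the set of these common values is $Y$.
\end{proposition}

\begin{proof}
Take $\beta$ from Lemma~\ref{lem:labels}, and list the finite binary words $w_1, w_2, \ldots$ by increasing length. For $r \ge 2$, let $w_{r^*}$ be the word obtained by deleting the last letter of $w_r$. Choose $j_r \in \{1, \ldots, r\}$ with $\lvert 1 - j_r/(r+1) - \beta(w_r) \rvert \le 1/(r+1)$, and define
\[
N_0 = 0, \qquad F_r = j_r (r+1)(N_{r-1}+1), \qquad N_r = (r+1)^2 (N_{r-1}+1).
\]
Then $N_{r-1} < F_r < N_r$, and the set of integers $I_r = \{F_r+1, \ldots, N_r\}$ satisfies
\begin{equation} \label{equ:blocks}
\frac{N_{r-1}}{F_r} \le \frac{1}{r+1} \qquad \text{and} \qquad \Big\lvert \frac{\lvert I_r \rvert}{N_r} - \beta(w_r) \Big\rvert \le \frac{1}{r+1}.
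\end{equation}
Join the elements of $\N_0 \smallsetminus \bigcup_r I_r$, in increasing order, to form an infinite path, which we call the \emph{spine}. Join the elements of each $I_r$, in increasing order, to form a finite path. Attach these paths by setting $\tau(F_1+1) = 0$ and $\tau(F_r+1) = N_{r^*}$ for $r \ge 2$. In the resulting tree every vertex has at most two children.

Let $T$ be a subtree. If $T$ is finite, then $\delta^\pm(T) = 0$. If $T$ contains the spine, then $d(F_r) \ge F_r - N_{r-1}$ gives $\delta^\pm(T) = 1$. In the remaining case $T$ is infinite, but $T$ and $\tau^{-1}(T)$ contain only finitely many vertices of the spine. Put $\mathcal{W} = \{ w_r \mid I_r \subseteq T \}$. This set is closed under taking prefixes, and if $\tau^{-1}(T)$ meets $I_r$, where $r \ge 2$, then $w_{r^*} \in \mathcal{W}$. In particular $\mathcal{W}$ is infinite. Let $\delta$ be the upper limit of $\beta(w)$ for $w \in \mathcal{W}$, as the length of $w$ tends to infinity.

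From $d(N_r) \ge \lvert I_r \rvert$ and~\eqref{equ:blocks} we get $\delta^-(T) \ge \delta$. To bound $\delta^+(T)$, write $c(k) = \lvert \tau^{-1}(T) \cap [1,k] \rvert$. For large $r$ the function $c$ is constant on $[N_{r-1}, F_r]$, so it suffices to consider $k \in I_r$. If $\tau^{-1}(T)$ misses $I_r$, then $c(k)/k \le 1/(r+1)$. Otherwise $w_{r^*} \in \mathcal{W}$ and
\[
\frac{c(k)}{k} \le \frac{N_{r-1}}{F_r} + \frac{k - F_r}{k} \le \frac{1}{r+1} + \frac{\lvert I_r \rvert}{N_r} \le \beta(w_{r^*}) + \frac{2}{r+1}.
\]
Hence $\delta^+(T) \le \delta$, and so $\delta^\pm(T) = \delta$.

Next we show that $\delta \in Y$. Choose a sequence of distinct words in $\mathcal{W}$ whose $\beta$-values tend to $\delta$. By K\"onig's lemma there is $\omega \in \{0,1\}^\N$ such that every prefix of $\omega$ is a prefix of infinitely many of the chosen words. The prefixes of $\omega$ therefore lie in $\mathcal{W}$ and have $\beta$-values at least $\delta$. Thus the limit of $\beta$ along $\omega$ equals $\delta$.

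Conversely, given $\omega \in \{0,1\}^\N$, let $T$ consist of $0$ and the sets $I_r$ for which $w_r$ is a prefix of $\omega$. Then $\delta^\pm(T)$ is the limit of $\beta$ along $\omega$. So every element of $Y$ occurs.
\end{proof}

\section{The structure of the module $M$} \label{sec:module}

From now on we use the notation of the introduction. The tree $\tau$ is arbitrary.

It is helpful to describe $u$ in a second way. For $v \in \N$ put $C_v = q_v/p + q_v \Z$. For $l \in \Z$ we have $\xi^l h_v = \xi^l$ if $l \in C_v$, and $\xi^l h_v = 0$ otherwise. The sets $C_v$ are pairwise disjoint, as one sees from $p$-adic valuations, and none of them contains $0$. Let $V = \bigoplus_v \F_p e_v$, and let $E_v$ be the endomorphism of $V$ that maps $e_{\tau(v)}$ to $e_v$ and all other basis vectors to $0$. Then, for $l \in \Z$ and $e \in V$,
\begin{equation} \label{equ:pointwise}
(\xi^l e) u = \xi^l \big( e \, u(l) \big), \qquad \text{where } u(l) = \begin{cases} 1 + E_v & \text{if } l \in C_v, \\ 1 & \text{if } l \notin \bigcup_v C_v. \end{cases}
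\end{equation}
The operator $u$ is continuous and $\F_p[\![s]\!]$-linear, and the $\F_p[\![s]\!]$-span of the subspaces $\xi^l V$ is dense in $M$. Hence $u^p = 1$, and $\dot y^p$ is multiplication by $\sigma^p = 1+s^p$.

For $j \in \Z$ put $u_j = \dot x^{-j} u \dot x^j$ and $\dot y_j = \dot x^{-j} \dot y \dot x^j = \sigma u_j$. Then $u_j$ acts on $\xi^l V$ as $u(l-j)$. In coordinates,
\begin{equation} \label{equ:y-j}
(m \dot y_j)_0 = \sigma m_0, \qquad (m \dot y_j)_v = \sigma \big( m_v + m_{\tau(v)} h_{v,j} \big) \quad (v \in \N),
\end{equation}
where $h_{v,j}$ is the projection of $R$ onto $\xi^{j + q_v/p} \, \F_p[\![s,t^{q_v}]\!]$. This projection depends only on $j$ modulo $q_v$, and its sum over all residues $j$ is the identity.

Put $M_{\ge v} = \prod_{w \ge v} R e_w$ and $M_k = M/M_{\ge k+1}$. On each section $M_{\ge v}/M_{\ge v+1} \cong R$, the operators $\dot x$ and $\dot y$ act as multiplication by $\xi$ and $\sigma$. The subgroups $\{ m \mid m_v \in (s^q,t^q) \text{ for } v \le k \}$, where $k \in \N_0$ and $q \ge q_k$ is a power of $p$, are invariant under $\dot x, \dot y$ and form a base of neighbourhoods of $0$. On each of the corresponding finite quotients, $\dot x$ and $\dot y$ generate a $p$-group, because they do so on the sections. The inverse limit of these $p$-groups is the pro-$p$ group $Q = \langle \dot x, \dot y \rangle$. It acts on each section $M_{\ge v}/M_{\ge v+1}$ via the epimorphism $Q \to \Gamma$, $\dot x \mapsto \xi$, $\dot y \mapsto \sigma$.

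For a $Q$-submodule $A \le M$ and $v \in \N_0$, the set
\[
L_v(A) = \{ m_v \mid m \in A \cap M_{\ge v} \}
\]
is thus an ideal of $R$. By successive approximation, if $L_v(A) = R$ for all $v > k$, then
\begin{equation} \label{equ:codim}
M_{\ge k+1} \subseteq A \qquad \text{and} \qquad \dim M/A = \sum\nolimits_{v=0}^k \dim R/L_v(A).
\end{equation}

\begin{lemma} \label{lem:link}
Let $A \le M$ be a submodule and $v \in \N$.
\begin{enumerate}
\item For every $m \in A$ we have $m_{\tau(v)} \in L_v(A)$.
\item If $t^n M \subseteq A$ for some $n \le q_v/p$, then $L_v(A) = R$.
\end{enumerate}
Moreover, $M$ is generated by $e_0$ as a $Q$-module.
\end{lemma}

\begin{proof}
(1) Consider $m' = \sum_{j=0}^{q_v-1} m \dot y_j \in A$. By~\eqref{equ:y-j}, we have $m'_0 = 0$ and $m'_w = \sigma (q_v/q_w) \, m_{\tau(w)}$ for $1 \le w \le v$. This vanishes for $w < v$ and equals $\sigma m_{\tau(v)}$ for $w = v$.

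(2) Put $j = -q_v/p$ and $j' = j - q_{v-1}$, and consider $m' = (t^n e_{\tau(v)})(\dot y_j - \dot y_{j'}) \in A$. As $h_{w,j} = h_{w,j'}$ for $1 \le w < v$, we have $m' \in M_{\ge v}$. The projections $h_{v,j}$ and $h_{v,j'}$ select the powers $\xi^l$ with $l \equiv 0$ and with $l \equiv -q_{v-1}$ modulo $q_v$, respectively. Since
\[
t^n = \sum\nolimits_{l=0}^n (-1)^{n-l} \tbinom{n}{l} \xi^l \qquad \text{and} \qquad n \le q_v/p < q_v - q_{v-1},
\]
we find that $m'_v = (-1)^n \sigma$, which is a unit.

Finally, if $e_0 \in A$, then (1) and induction give $L_v(A) = R$ for all $v \in \N_0$, so that $A = M$.
\end{proof}

The action of $Q$ on $M_k$ involves only $q_0, \ldots, q_k$. We show that $M_k$ has asymptotically the same size as a direct sum of $k+1$ copies of $R$.

\begin{proposition} \label{pro:Mk}
For each $k \in \N_0$ we have $\lambda_i(M_k) \le (k+1) \ell_i$ for all $i$, and
\[
\lim\nolimits_{i \to \infty} \lambda_i(M_k)/\ell_i = k+1.
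\]
\end{proposition}

\begin{proof}
The upper bound follows from Lemma~\ref{lem:verbal}(1). It remains to bound $\lambda_i(M_k)$ from below.

First let $\mathcal{S} \in \{\mathcal{L},\mathcal{D}\}$. Since $h_v$ commutes with multiplication by $s$ and by $t^{q_v}$, it maps $\m^j$ into $\m^{j - q_v + 1}$. For $j \in \N_0$ put
\[
A_j = \bigoplus\nolimits_{v=0}^k \m^{j - v q_k} e_v \subseteq M_k.
\]
Then $A_0 = M_k$, and $\tau(v) < v$ implies that $\dot x - 1$ and $\dot y - 1$ map $A_j$ into $A_{j+1}$. By Lemma~\ref{lem:verbal}(3),
\[
(M_k)_{(i)} \subseteq A_i \subseteq \m^{i - kq_k} M_k.
\]
So $\lambda_i(M_k) \ge (k+1) \ell_{i - kq_k}$ for large $i$, and Lemma~\ref{lem:R}(2) gives the claim.

Now let $\mathcal{S} \in \{\mathcal{P},\mathcal{P}^*,\mathcal{F}\}$. Let $Q_k$ be the image of $Q$ in $\mathrm{Aut}(M_k)$, and regard $\Gamma$ as a group of scalars on $M_k$. The operators $u_j$, $j \in \Z$, generate a finite group $U_k$ of automorphisms of $M_k$. Indeed, by~\eqref{equ:pointwise}, each element of this group is given by a function $\Z/q_k\Z \to \mathrm{GL}_{k+1}(\F_p)$. The group $\Gamma$ normalises $U_k$, and $Q_k \le \Gamma U_k$. Hence $Q_k \cap \Gamma$ is open in $Q_k$, and $S_c(Q_k) \le \Gamma$ for some $c$. Considering the action on $M_0 = R$, we see that in fact $S_c(Q_k) = S_c(\Gamma) = \Gamma^{p^c}$. As $M_k$ is free of rank $(k+1) p^{2c}$ over $\F_p[\![\Gamma^{p^c}]\!]$, Lemma~\ref{lem:verbal}(4) gives
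\[
\lambda_i(M_k) \ge (k+1) \, p^{2c} \ell_{i-c} \qquad \text{for } i \ge c.
\]
By Lemma~\ref{lem:R}(2), we have $p^{2c} \ell_{i-c}/\ell_i \to 1$.
\end{proof}

We can now fix the second parameter of the construction. Suppose that $q_0, \ldots, q_k$ have been chosen. By Proposition~\ref{pro:Mk} there is an integer $i_k \ge q_k$ such that, for all five series,
\begin{equation} \label{equ:choice-i}
\lambda_i(M_k) \ge k \, \ell_i \qquad \text{for } i \ge i_k.
\end{equation}
Since $(M_k)_{(i_k)}$ is open in $M_k$, there is $b_k \in \N$, with $b_k \ge b_{k-1}$ if $k \ge 1$, such that, for all five series,
\begin{equation} \label{equ:choice-b}
\m^{b_k} M_k \subseteq (M_k)_{(i_k)}.
\end{equation}
Finally we choose a power $q_{k+1}$ of $p$ with
\begin{equation} \label{equ:choice-q}
q_{k+1} \ge (k+1) \, b_k \, p^{i_k + 1}.
\end{equation}
Note that $q_{k+1} \ge p^{q_k+1} \ge p^2 q_k$, as required. These choices remain in force for the rest of the paper.

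Given one of the five series and $i \in \N$, let $k(i)$ be the least $k \in \N_0$ with $n_i \le q_{k+1}/p$. Then $k(i) \to \infty$, and we tacitly take $i$ so large that $k(i) \ge 2$. For $k = k(i)$ we have $q_k/p < n_i \le p^i$, and hence
\begin{equation} \label{equ:stage}
i > i_{k-1}, \qquad k \, b_{k-1} < n_i, \qquad p^{2k} \le q_k < p \, n_i.
\end{equation}
Furthermore $k(i_v) = v$ for all $v$, because $q_v \le n_{i_v} \le p^{i_v} \le q_{v+1}/p$.

\begin{corollary} \label{cor:size}
Let $k = k(i)$. Then $L_v(M_{(i)}) \supseteq R_{(i)}$ for all $v$, and $L_v(M_{(i)}) = R$ for $v > k$. Moreover,
\[
(k-1) \ell_i \le \lambda_i(M) \le (k+1) \ell_i.
\]
\end{corollary}

\begin{proof}
The subgroup $(M_{\ge v})_{(i)}$ of $M_{(i)}$ maps onto $R_{(i)}$ under the $v$th coordinate map, by Lemma~\ref{lem:verbal}(1). We have $t^{n_i} M \subseteq M_{(i)}$ by Lemma~\ref{lem:verbal}(5), so Lemma~\ref{lem:link}(2) applies to every $v > k$. The upper bound now follows from~\eqref{equ:codim}. The lower bound follows from $\lambda_i(M) \ge \lambda_i(M_{k-1})$, \eqref{equ:choice-i} and~\eqref{equ:stage}.
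\end{proof}

To a submodule $A \le M$ we attach the set
\[
T(A) = \{ v \in \N_0 \mid m_v \in \m^{b_v} \text{ for all } m \in A \},
\]
which does not refer to any particular series. Let $\Omega_v$ consist of $v$ and its ancestors, so that $\lvert \Omega_v \rvert = d(v)+1$. Repeated use of Lemma~\ref{lem:link}(1) shows that
\begin{equation} \label{equ:ancestors}
m_w \in \m^{b_v} \qquad \text{for all } v \in T(A), \; w \in \Omega_v \text{ and } m \in A.
\end{equation}
Since the sequence $(b_v)$ is non-decreasing, $T(A)$ is a subtree. Conversely, every subtree $T$ is of this form: $A = \prod_{v \notin T} R e_v$ is a submodule with $T(A) = T$.

\begin{proposition} \label{pro:submodules}
Let $A \le M$ be a submodule and $T = T(A)$. Then
\[
\delta^-(T) \le \varlimsup_{i \to \infty} \frac{\dim M/(A + M_{(i)})}{\lambda_i(M)} \le \delta^+(T).
\]
\end{proposition}

\begin{proof}
For the upper bound put $k = k(i)$. By Corollary~\ref{cor:size} and~\eqref{equ:codim},
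\[
\dim M/(A + M_{(i)}) \le \sum\nolimits_{v=0}^k \dim R/(L_v(A) + R_{(i)}).
\]
Every summand is at most $\ell_i$. Suppose that $1 \le v \le k$ and $\tau(v) \notin T$. By Lemma~\ref{lem:link}(1), the ideal $L_v(A)$ is not contained in $\m^{b_{\tau(v)}}$, and hence not in $\m^{b_{k-1}}$. By Lemma~\ref{lem:R} and~\eqref{equ:stage}, the corresponding summand is at most
\[
b_{k-1} n_i \le n_i^{\,2}/k \le p^2 \ell_i/k.
\]
It follows that
\[
\frac{\dim M/(A + M_{(i)})}{\lambda_i(M)} \le \frac{1 + p^2 + \lvert \tau^{-1}(T) \cap [1,k] \rvert}{k-1},
\]
which gives the upper bound.

For the lower bound we may assume that $T$ is infinite. Let $v \in T$ be large and put $i = i_v$, so that $k(i) = v$. Let $\overline{M}$ be the quotient module of $M_v$ obtained by retaining the coordinates in $\Omega_v$. The kernel of $M_v \to \overline{M}$ has a series with $v - d(v)$ sections isomorphic to $R$. So Lemma~\ref{lem:verbal}(1) and~\eqref{equ:choice-i} give
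\[
\lambda_i(\overline{M}) \ge \lambda_i(M_v) - (v - d(v)) \ell_i \ge d(v) \, \ell_i.
\]
By~\eqref{equ:ancestors}, the image of $A$ in $\overline{M}$ lies in $\m^{b_v} \overline{M}$, and by~\eqref{equ:choice-b} this is contained in $\overline{M}_{(i)}$. Therefore
\[
\frac{\dim M/(A + M_{(i)})}{\lambda_i(M)} \ge \frac{\lambda_i(\overline{M})}{(v+1) \ell_i} \ge \frac{d(v)}{v+1}.
\]
Letting $v \to \infty$ in $T$ completes the proof.
\end{proof}

\section{Normal Hausdorff spectra} \label{sec:spectra}

Let $G = \langle x,y \rangle$ be the group~\eqref{equ:def-G}, with the $q_v$ chosen as in Section~\ref{sec:module}, and write $S_i = S_i(G)$. The element $\dot y^p = \sigma^p$ is central in $Q$. Multiplication by $s^p = \dot y^p - 1$ is therefore an injective endomorphism of the $Q$-module $M$, and
\begin{equation} \label{equ:commutator}
[(g,m), y^p] = (1, s^p m) \qquad \text{for all } (g,m) \in Q \ltimes M.
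\end{equation}
As $G$ maps onto $Q$, the group $G \cap M$ is a submodule. It contains $[x,y^p] = s^p e_0$, and $e_0$ generates $M$. Hence
\[
Z = s^p M
\]
is a normal subgroup of $G$, isomorphic to $M$ as a $Q$-module. We first show that $G/Z$ is negligible.

\begin{proposition} \label{pro:top}
We have $\log_p \lvert G : S_i Z \rvert = o(\ell_i)$ as $i \to \infty$.
\end{proposition}

\begin{proof}
Put $n = n_i$ and $k = k(i)$. Let $H$ be the normal closure of $y$ in $G$, let $y_j = x^{-j} y x^j$, and let $H_n = \langle y_0, \ldots, y_{n-1} \rangle$. By~\eqref{equ:commutator}, the subgroup $K = \langle y^p \rangle Z$ of $H$ is normal in $Q \ltimes M$.

Since $G = \langle x \rangle H$, the Frattini quotient $\overline{H} = H/\Phi(H)$ is generated by the image of $y$ as an $\langle x \rangle$-module. Thus $\overline{H}/\overline{H}(x-1)^n$ is spanned by the images of $y_0, \ldots, y_{n-1}$. Parts (2) and (5) of Lemma~\ref{lem:verbal}, applied to $G/\Phi(H)$, show that $\overline{H}(x-1)^n$ lies in the image of $S_i \cap H$. So $H = H_n (S_i \cap H) \Phi(H)$, and hence $H = H_n (S_i \cap H)$. As $x^{p^i}$ and $y^{p^i}$ lie in $S_i$, we obtain
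\begin{equation} \label{equ:top-1}
\log_p \lvert G : S_i Z \rvert \le 2i + \log_p \lvert H_n K : K \rvert.
\end{equation}

Next we locate $H_n$. For $0 \le j < n$ we have $x^j = (\dot x^j, c_j)$, where $c_j = (1 + \xi + \ldots + \xi^{j-1}) e_0$, and so $y_j = (\dot y_j, c_j - c_j \dot y_j)$. These elements $c_j$ lie in
\[
W = \sum\nolimits_{l=0}^{n-1} \sum\nolimits_{v=0}^{k} \F_p[\![s]\!] \, \xi^l e_v.
\]
For $v > k$, the set $C_v$ consists of non-zero multiples of $q_{k+1}/p$, and $q_{k+1}/p \ge n$. So for $0 \le j,l < n$ the operator $u(l-j)$ is either $1$ or $1 + E_v$ with $v \le k$. Thus $W$ is invariant under $\dot y_0, \ldots, \dot y_{n-1}$, and
\[
H_n \le \langle \dot y_0, \ldots, \dot y_{n-1} \rangle \ltimes W.
\]
Let $U$ be the abstract group generated by $u_0, \ldots, u_{n-1}$. Since $\dot y_j = \sigma u_j$, and since $K$ contains $\sigma^p \in Q$ as well as $s^p W$, we deduce that
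\begin{equation} \label{equ:top-2}
\log_p \lvert H_n K : K \rvert \le 1 + \log_p \lvert U \rvert + p(k+1) n.
\end{equation}

It remains to bound $\lvert U \rvert$. For $l \in \Z$, the action on $\xi^l V$ gives a homomorphism $\varepsilon_l \colon U \to \mathrm{GL}(V)$ with $u_j \mapsto u(l-j)$. The kernels of the $\varepsilon_l$ intersect trivially, and we count how many different kernels there are. For given $l$, there is at most one $j \in \{0, \ldots, n-1\}$ with $l - j \in \bigcup_{w > k} C_w$, again because $q_{k+1}/p \ge n$.

If there is no such $j$, then $\varepsilon_l$ is determined by $l$ modulo $q_k$. This accounts for at most $q_k$ kernels.

Otherwise $l - j \in C_w$ for a unique pair $(j,w)$ with $w > k$. Then $l \equiv j$ modulo $q_k$. Hence $\varepsilon_l$ maps $u_j$ to $1 + E_w$, and it maps the other generators to elements of $\{1, 1+E_1, \ldots, 1+E_k\}$ that depend only on $j$. Suppose that $w, w' > k$ satisfy $\min\{\tau(w), k+1\} = \min\{\tau(w'), k+1\}$. Then some permutation of the basis vectors $e_v$, $v > k$, conjugates $E_w$ to $E_{w'}$, and it commutes with $E_1, \ldots, E_k$. So the kernel of $\varepsilon_l$ depends only on $j$ and $\min\{\tau(w),k+1\}$. This accounts for at most $(k+2) n$ kernels.

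In both cases the image of $\varepsilon_l$ acts unitriangularly on the span of at most $k+3$ basis vectors and fixes all other basis vectors. Consequently
\[
\log_p \lvert U \rvert \le \big( q_k + (k+2) n \big) (k+3)^2.
\]
By~\eqref{equ:stage} we have $q_k < pn$ and $k = O(\log n)$, and $i \le n$. So~\eqref{equ:top-1} and~\eqref{equ:top-2} yield $\log_p \lvert G : S_i Z \rvert = O(n (\log n)^3)$. This is $o(\ell_i)$, by Lemma~\ref{lem:R}(1).
\end{proof}

For a normal subgroup $N \trianglelefteq G$ we consider the submodule
\[
A_N = \{ m \in M \mid s^p m \in N \}.
\]
Every submodule $A \le M$ is of this form, because $N = s^p A$ is normal in $G$ and has $A_N = A$.

\begin{proposition} \label{pro:reduction}
For every $N \trianglelefteq G$ we have, as $i \to \infty$,
\[
\log_p \lvert G : N S_i \rvert = \dim M/(A_N + M_{(i)}) + o(\ell_i).
\]
\end{proposition}

\begin{proof}
Put $B = A_N + M_{(i)}$. We claim that
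\begin{equation} \label{equ:sandwich}
s^p B \subseteq Z \cap N S_i \subseteq B.
\end{equation}
By definition $s^p A_N \subseteq N$, and parts (1) and (2) of Lemma~\ref{lem:verbal} give $s^p M_{(i)} = Z_{(i)} \subseteq S_i$. This proves the first inclusion. For the second, let $(g,a) \in N$ and $(h,b) \in S_i$. Then $a \in A_N$ by~\eqref{equ:commutator}, and $b \in M_{(i)}$ because $S_i \le S_i(Q) \ltimes M_{(i)}$. Hence the second entry $ah + b$ of their product lies in $B$.

From~\eqref{equ:sandwich} and $Z/s^p B \cong M/B$ we obtain
\[
\dim M/B - \dim M/(B + Z) \le \dim Z/(Z \cap N S_i) \le \dim M/B.
\]
For each $v$, the ideal $L_v(B+Z)$ contains $R_{(i)}$ and $s^p$. So Corollary~\ref{cor:size}, Lemma~\ref{lem:R}, \eqref{equ:codim} and~\eqref{equ:stage} show that
\[
\dim M/(B+Z) \le (k(i)+1)(p+1) \, n_i = o(\ell_i).
\]
Finally, $\lvert G : N S_i \rvert = \lvert G : N S_i Z \rvert \cdot \lvert Z : Z \cap N S_i \rvert$, and the logarithm of the first factor is $o(\ell_i)$ by Proposition~\ref{pro:top}.
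\end{proof}

\begin{theorem} \label{thm:dimension}
For every $N \trianglelefteq G$ and each of the five standard series $\mathcal{S}$,
\[
1 - \delta^+(T(A_N)) \le \hdim_G^{\mathcal{S}}(N) \le 1 - \delta^-(T(A_N)).
\]
\end{theorem}

\begin{proof}
For $N = 1$, Proposition~\ref{pro:reduction} reads $\log_p \lvert G : S_i \rvert = \lambda_i(M) + o(\ell_i)$. By Corollary~\ref{cor:size} we have $\lambda_i(M) \ge \ell_i$ for large $i$. For arbitrary $N$ we therefore get
\[
1 - \hdim_G^{\mathcal{S}}(N) = \varlimsup_{i \to \infty} \frac{\log_p \lvert G : N S_i \rvert}{\log_p \lvert G : S_i \rvert} = \varlimsup_{i \to \infty} \frac{\dim M/(A_N + M_{(i)})}{\lambda_i(M)}.
\]
Now apply Proposition~\ref{pro:submodules}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Clearly (iii) implies (ii), and (ii) implies (i) by Proposition~\ref{pro:analytic}. Assume (i). The set $Y = \{ 1 - \eta \mid \eta \in X \}$ is analytic and contains $0$ and $1$. Let $\tau$ be the tree provided for $Y$ by Proposition~\ref{pro:tree}, choose the $q_v$ as in Section~\ref{sec:module}, and let $G$ be the $2$-generated pro-$p$ group~\eqref{equ:def-G}. By Theorem~\ref{thm:dimension},
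\[
\hdim_G^{\mathcal{S}}(N) = 1 - \delta^+(T(A_N))
\]
for every $N \trianglelefteq G$ and all five series $\mathcal{S}$. The right-hand side does not depend on $\mathcal{S}$. As $N$ varies, $A_N$ runs through all submodules of $M$, and so $T(A_N)$ runs through all subtrees of $\tau$. Hence $\delta^+(T(A_N))$ runs through $Y$, and $\hspec_{\trianglelefteq}^{\mathcal{S}}(G) = X$.
\end{proof}

\begin{remark}
In our groups the five normal spectra coincide, whereas the example in~\cite{KlTh19} shows that in general they can differ. Theorem~\ref{thm:main} determines the possibilities for each series separately. We have not determined which combinations of different spectra can occur in a single group.
\end{remark}

\end{document}
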